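\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Hu}{\mathcal H}
\newcommand{\Pol}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{The Hua System on Line Bundles over Tube Type Domains:\\
an Elementary Proof of the Poisson Representation}
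\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a homogeneous line bundle over an irreducible bounded symmetric
domain of tube type. We give a short proof that the solutions of the Hua
system are the Poisson transforms of the hyperfunctions on the Shilov
boundary. It rests on the first term of the Taylor series at the origin and
on the two-constants theorem in one complex variable. Neither the Helgason
conjecture nor any theory of boundary values is used. We also obtain the exact
set of parameters for which the transform is an isomorphism, which corrects
the hypotheses in a theorem of Boussejra.
\end{abstract}

\section{Introduction and main result}

Let $\D=G/K$ be an irreducible bounded symmetric domain of tube type, and let
$S=G/P_\Xi$ be its Shilov boundary. In \cite{Bo} Boussejra described, by a
system of second order equations, the range of the Poisson transform from $S$
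to a homogeneous line bundle over $\D$. Our purpose is to prove this theorem
directly, for all the parameters for which its conclusion is true. We begin
with the notation needed for the statement; more is given in Section 2.

We take $G$ to be a connected real form of a simply connected complex group
$G_c$. Write $r$ for the rank of $\D$ and $m$ for the multiplicity of the short
restricted roots, and put
$$
\eta=\frac m2(r-1)+1,\qquad p=2\eta,\qquad n=\dim_\C\D=r\eta .
$$
Let $\fg_c=\fp_+\oplus\fk_c\oplus\fp_-$ be the Harish-Chandra decomposition, and
let $Z_0$ be the central element of $\fk$ which acts on $\fp_\pm$ by $\pm i$.
For $\nu\in\Z$, let $\tau_\nu$ be the character of $K$ with
$\tau_\nu(\exp\frac{2t}{r}Z_0)=e^{-i\nu t}$. The sections of the associated
line bundle $E_\nu$ are the functions $F$ on $G$ with
$F(gk)=\tau_\nu(k)^{-1}F(g)$.

We have $P_\Xi=M_{\Xi,s}MA_\Xi N_\Xi$, where $M_{\Xi,s}$ is the connected
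semisimple part of the Levi factor, $M$ is the centralizer in $K$ of a Cartan
subspace $\mathfrak a$, and $A_\Xi=\exp\R X_0$ (see Section 2 for $\mathfrak a$
and $X_0$). For $\lambda\in\C$, let $\xi$ be the character of $P_\Xi$ which is
trivial on $M_{\Xi,s}$ and $N_\Xi$, equals $\tau_\nu$ on $M$, and satisfies
$\xi(\exp tX_0)=e^{(\eta-\lambda)rt}$. Let $B(G/P_\Xi,L_{\lambda,\nu})$ be the
space of hyperfunctions $f$ on $G$ with $f(gb)=\xi(b)^{-1}f(g)$ for
$b\in P_\Xi$. The Poisson transform
\begin{equation}\label{defP}
P_{\lambda,\nu}f(g)=\int_K f(gk)\tau_\nu(k)\,dk
\end{equation}
maps this space to sections of $E_\nu$ and commutes with left translations.

Let $\langle\,,\rangle$ be the Killing form of $\fg_c$ divided by $2p$, and let
$X\mapsto\bar X$ be the conjugation with respect to $\fg$. Then
$(z|w)=\langle z,\bar w\rangle$ is a Hermitian inner product on $\fp_+$. For any
orthonormal basis $E_1,\dots,E_n$ of $\fp_+$, the Hua operator is
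\begin{equation}\label{defH}
\Hu=\frac1{2p}\sum_{i,j}E_i\bar E_j\otimes[E_j,\bar E_i]
\ \in\ \mathcal U(\fg_c)\otimes\fk_c ,
\end{equation}
where $\mathcal U(\fg_c)$ acts by left invariant differential operators. Let
$\fl$ be the Lie algebra of $K\cap P_\Xi$ and $\fq$ its orthogonal complement
in $\fk$. Projecting the second factor of $\Hu$ orthogonally on $\fq_c$ gives an
operator $\Hu_\fq$. We denote by $\E_{\lambda,\nu}$ the space of smooth sections
$F$ of $E_\nu$ such that
\begin{equation}\label{system}
\Hu_\fq F=\frac{\lambda^2-(\eta-\nu)^2}{4p}\,F\cdot(-iZ_0).
\end{equation}

Equations of this kind first appeared in the work of Hua \cite{Hu} on matrix
domains. For the trivial bundle and $\lambda=\eta$, Johnson and Kor\'anyi
\cite{JK} proved that $\Hu$ characterizes the Poisson integrals, and Lassalle
\cite{La} showed that $\Hu_\fq$ is enough. Shimeno \cite{Sh2} treated generic
$\lambda$. Line bundles were studied by Boussejra \cite{Bo} with $\Hu_\fq$, by
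Koufany and Zhang \cite{KZ} with $\Hu$, and also in \cite{Ko2,OS}.

We shall prove the following.

\begin{theorem}\label{main}
Let $\lambda\in\C$ and $\nu\in\Z$. If
\begin{equation}\label{cond}
-\lambda+\eta+|\nu|-mj\notin\{2,4,6,\dots\}\qquad\text{for } j=0,\dots,r-1,
\end{equation}
then $P_{\lambda,\nu}$ is a $G$-isomorphism from $B(G/P_\Xi,L_{\lambda,\nu})$
onto $\E_{\lambda,\nu}$. If \eqref{cond} fails, then $P_{\lambda,\nu}$ is not
injective.
\end{theorem}

The proofs in \cite{Bo,KZ} pass through the Furstenberg boundary. One computes
the radial part of the Hua system, in order to see that its solutions are
joint eigensections of all invariant differential operators. One then applies
Shimeno's extension \cite{Sh1} of the solution of the Helgason conjecture
\cite{KK}. Finally, the induced equations show that the boundary value
descends to $S$. Oshima and Shimeno \cite{OS} avoid the induced equations, but
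they too rely on \cite{KK,Sh1}.

We replace all of this by three steps.
\begin{enumerate}
\item The first Taylor term of a solution is killed by a system with constant
coefficients. An inequality between Casimir eigenvalues of $K$ then shows that
$\E_{\lambda,\nu}$ has no more $K$-types than $L^2(S)$ (Theorem \ref{types}).
\item On each $K$-type, the first Taylor term of the Poisson transform is read
off from the binomial formula of Faraut and Kor\'anyi
(Proposition \ref{leading}).
\item The two-constants theorem turns the size of this one term into the
estimate which makes the boundary Fourier series a hyperfunction
(Proposition \ref{lower}).
\end{enumerate}
The results on $\D$ and $S$ which we quote are classical and do not involve the
Hua system. They are stated in Sections 2 and 3.

\subsection{Consequences for the range of parameters}

Since $2m$ is even, only $j=0$ and $j=1$ matter in \eqref{cond}, and $j=0$
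suffices when $m$ is even or $r=1$. The hypotheses printed in
\cite[Theorem 1.1]{Bo} are
\begin{equation}\label{old}
\begin{gathered}
-\lambda-\tfrac m2(2-r+j)\notin\{1,2,\dots\}\quad(j=0,1),\\
-\lambda+\eta-|\nu|\notin\{2,4,\dots\}.
\end{gathered}
\end{equation}
For $\nu=0$ they imply \eqref{cond}, because
$-\frac m2(3-r)=\eta-m-1$.

\emph{For general $\nu$ the hypotheses \eqref{old} are not sufficient.} The pair
$\lambda=\eta$, $\nu=p$ satisfies them. For this pair the Poisson kernel
\eqref{kernel} is $h(z,u)^{-p}$, which is antiholomorphic in $u$. Averaging over
the rotations $u\mapsto e^{i\theta}u$ shows that the transform kills the
conjugate of every linear function. Thus the sign of $|\nu|$ in \eqref{old} has
to be reversed and, when $m$ is odd and $r>1$, the case $j=1$ of \eqref{cond}
has to be added. As \eqref{cond} is necessary and sufficient, Theorem \ref{main}
contains every case in which the conclusion of \cite[Theorem 1.1]{Bo} holds.
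The failure of injectivity at parameters of Szeg\H{o} type is noted in
\cite{KZ}, and for $SU(r,r)$ condition \eqref{cond} is the one used in
\cite{BO}.

\begin{remark}
The factor $1/2p$ in \eqref{defH} is chosen so that the eigenvalue in
\eqref{system} is the one printed in \cite{Bo}. Bases dual for the Killing form
itself, as prescribed there, give the operator $\Hu/2p$; the eigenvalue must
then be divided by $2p$ as well.
\end{remark}

Several ideas below have earlier sources. Expanding a solution in $K$-types and
estimating the coefficients is the method used in rank one by Helgason
\cite{He} and by Hashizume, Minemura and Okamoto \cite{HMO}. The $K$-types of
eigenfunctions are controlled by derivatives at the origin in
\cite[\S2]{OS}. The recognition of a Cartan product by its Casimir eigenvalue is
a device usually credited to Kostant. The binomial formula is applied to
Poisson kernels in \cite{FK1} and, for line bundles, in \cite{CL}. Gimperlein
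and Kr\"otz \cite{GK} prove general lower bounds for matrix coefficients, which
imply the Helgason conjecture. Proposition \ref{lower} is a far more special
bound of the same kind, and we prove it independently. Propositions
\ref{poisson} and \ref{necessity} are known \cite{Bo,Ko2,KZ}; we include their
proofs, the second being the computation of \cite{Bo,KZ}.

Sections 2 and 3 contain the background. In Section 4 we transfer the Poisson
transform and the Hua operator to $\D$, and in Section 5 we check that Poisson
integrals solve \eqref{system}. Step 1 is carried out in Section 6, and steps 2
and 3 in Section 7.

\section{Preliminaries and notations}

The facts in this section are standard; see \cite{KW,Ko1,FK1}.

\subsection{The roots and the domain}

The group $K$ acts unitarily and irreducibly on $\fp_+$. We write $kz$ for
$\Ad(k)z$, and $Xz$ for $[X,z]$ when $X\in\fk_c$. We have $[\fp_+,\fp_+]=0$,
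$[\fp_+,\fp_-]=\fk_c$ and, by invariance of the Killing form,
\begin{equation}\label{inv}
\langle X,[z,\bar w]\rangle=(Xz|w)\qquad(X\in\fk_c,\ z,w\in\fp_+).
\end{equation}

Fix a maximal torus of $K$ and an ordering for which the roots of $\fp_+$ are
positive. Let $\gamma_1<\dots<\gamma_r$ be Harish-Chandra's strongly orthogonal
roots; they are orthogonal and of equal length. Choose root vectors
$e_j\in\fp_+$ such that $[e_j,\bar e_j]$ is the coroot of $\gamma_j$. The $e_j$
are orthonormal, and each $z\in\fp_+$ can be written $k\sum t_je_j$ with
$k\in K$, $t_j\in\R$. Put
$$
e=e_1+\dots+e_r,\qquad \mathfrak a=\sum_j\R(e_j+\bar e_j),\qquad
X_0=e+\bar e,\qquad H_0=[e,\bar e].
$$
Since $\D$ is of tube type, $H_0=-2iZ_0$.

We realize $\D$ as $\{k\sum t_je_j:k\in K,\ |t_j|<1\}$. The action of $G$
extends analytically to $\overline\D$, the Shilov boundary is $S=Ke$, and
$P_\Xi$ is the stabilizer of $e$. In particular $\fl=\{X\in\fk:Xe=0\}$, and
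$Z_0\in\fq$ by \eqref{inv}. We write $du$ for the $K$-invariant probability
measure on $S$ and $\|\cdot\|_S$ for the norm of $L^2(S)$.

\subsection{The automorphy factor}

The character $\chi=\tau_{-1}$ extends holomorphically to $K_c$. Its
differential is $\frac12\langle H_0,\cdot\rangle$, so that
\begin{equation}\label{dchi}
d\chi([z,\bar w])=(z|w).
\end{equation}
For $g\in G$ and $z\in\overline\D$, let $J(g,z)$ be the value of $\chi$ on the
$K_c$-component of $g\exp z\in\exp(\fp_+)K_c\exp(\fp_-)$. Then
$J(g_1g_2,z)=J(g_1,g_2z)J(g_2,z)$, and $J(k,z)=\chi(k)$ for $k\in K$. For
$a=\exp\sum t_j(e_j+\bar e_j)$, a computation in $SU(1,1)$ gives
\begin{equation}\label{su11}
a\cdot0=\sum_j(\tanh t_j)e_j,\qquad J(a,0)=\prod_j\frac1{\cosh t_j},\qquad
J(a,e)=\exp\Big(-\sum_j t_j\Big).
\end{equation}

Let $h(z,w)$ be the Jordan polynomial of $\D$. It is $K$-invariant, satisfies
$h(w,z)=\overline{h(z,w)}$ and $h(te,e)=(1-t)^r$, and has the form
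\begin{equation}\label{hexp}
h(z,w)=1-(z|w)+\text{terms of bidegree $(l,l)$ in $(z,\bar w)$, }\ 2\le l\le r .
\end{equation}
It has no zero on $\D\times\overline\D$ or on $\overline\D\times\D$. Its complex
powers are defined there by the logarithm which vanishes at $(0,0)$. For
$g\in G$,
\begin{equation}\label{transf}
h(gz,gw)=J(g,z)h(z,w)\overline{J(g,w)},\qquad d(gu)=|J(g,u)|^{2\eta}du .
\end{equation}

\section{Polynomials and Fourier series on the Shilov boundary}

We recall three classical theorems. The group $K$ acts on functions on $\fp_+$,
$\D$ or $S$ by $f\mapsto f(k^{-1}\cdot)$. Put
$$
\Lambda=\{\bk\in\Z^r:k_1\ge\dots\ge k_r\},\qquad
\Lambda_+=\{\bk\in\Lambda:k_r\ge0\},\qquad |\bk|=\sum_j|k_j| .
$$
The space $\fp_+$ is a Jordan algebra with unit $e$. Let
$\Delta_1,\dots,\Delta_r$ be its principal minors for the frame
$e_1,\dots,e_r$, and $\Delta^*_1,\dots,\Delta^*_r$ those for the frame
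$e_r,\dots,e_1$. All of them equal $1$ at $e$ and have modulus at most $1$ on
$S$. For $\bm\in\Lambda_+$ put
$\Delta_\bm=\Delta_1^{m_1-m_2}\Delta_2^{m_2-m_3}\cdots\Delta_r^{m_r}$, and
define $\Delta_\bm^*$ in the same way. Both are homogeneous of degree $|\bm|$.

\begin{theorem}[{\cite{Sc}; see also \cite[Ch.~XI, XII]{FK2}}]\label{schmid}
\emph{(i)} The space $\Pol$ of holomorphic polynomials on $\fp_+$ is the direct
sum of irreducible $K$-modules $\Pol_\bm$, $\bm\in\Lambda_+$. The polynomial
$\Delta_\bm$ is a highest weight vector of $\Pol_\bm$, of weight
$-\sum m_j\gamma_j$, and $\Delta^*_\bm$ is a lowest weight vector, of weight
$-\sum m_j\gamma_{r+1-j}$.

\emph{(ii)} $L^2(S)$ is the Hilbert sum of irreducible $K$-modules $V_\bk$,
$\bk\in\Lambda$, where $V_\bk$ has highest weight $-\sum k_j\gamma_j$.
\end{theorem}

Let $z_i=(z|E_i)$ be the coordinates on $\fp_+$. The polynomials in $z,\bar z$
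form the space $\Pol\otimes\overline\Pol$. We give it the Fischer inner product
$(\,,)_{\mathcal F}$, for which the monomials $z^a\bar z^b$ are orthogonal with
squared norm $a!\,b!$. This product still makes sense when its first argument is
a power series. Let $K_\bm(z,w)$ be the reproducing kernel of $\Pol_\bm$ for
this product, and put
$$
(s)_\bm=\prod_{j=1}^r\ \prod_{l=0}^{m_j-1}\Big(s-\frac m2(j-1)+l\Big).
$$

\begin{theorem}[{\cite[\S3]{FK1}}]\label{FK}
For $s\in\C$ and $w\in\overline\D$, the Taylor series of $h(\cdot,w)^{-s}$ at
$0$ is $\sum_{\bm\in\Lambda_+}(s)_\bm K_\bm(\cdot,w)$. For $f\in\Pol_\bm$ one has
$\|f\|_{\mathcal F}^2=(\eta)_\bm\|f\|_S^2$.
\end{theorem}

We call a family of numbers $(x_\bk)_{\bk\in\Lambda}$ \emph{subexponential} if
$x_\bk=O(e^{\varepsilon|\bk|})$ for every $\varepsilon>0$. Products and positive
powers of nonnegative subexponential families are subexponential.

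The space $B(S)$ of hyperfunctions on $S$ is the dual of the space of real
analytic functions, and we write the pairing as an integral. The Casimir
operator of $K$ is elliptic on $S$, and its eigenvalue on $V_\bk$ is comparable
to $|\bk|^2$. So the description of hyperfunctions by eigenfunction expansions
takes the following form.

\begin{theorem}[\cite{Se,HMO}]\label{hyper}
Taking $K$-isotypic components is a bijection from $B(S)$ onto the set of
families $\varphi_\bk\in V_\bk$, $\bk\in\Lambda$, for which $\|\varphi_\bk\|_S$
is subexponential.
\end{theorem}

We shall need a polynomial model of $V_\bk$. For $\bk\in\Lambda$ define
$\bk^\pm\in\Lambda_+$ by $k_j^+=\max(k_j,0)$ and $k^-_j=\max(-k_{r+1-j},0)$, and
put
$$
Q_\bk=\Delta_{\bk^+}\overline{\Delta^*_{\bk^-}} .
$$
This is the product of the highest weight vectors of $\Pol_{\bk^+}$ and
$\overline{\Pol_{\bk^-}}$. Hence it generates the Cartan component
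$W_\bk\subset\Pol_{\bk^+}\otimes\overline{\Pol_{\bk^-}}$, an irreducible module
of highest weight $-\sum k_j\gamma_j$ whose elements are homogeneous of degree
$|\bk|$. We have $Q_\bk(e)=1$ and $|Q_\bk|\le1$ on $S$. In particular,
restriction to $S$ is an isomorphism from $W_\bk$ onto $V_\bk$.

\section{The Poisson transform and the Hua operator on $\D$}

From now on we put
$$
\alpha=\frac{\lambda+\eta+\nu}2,\qquad\beta=\frac{\lambda+\eta-\nu}2,
\qquad\text{so that}\qquad
\beta(\alpha-\eta)=\frac{\lambda^2-(\eta-\nu)^2}4 .
$$

\subsection{The Poisson kernel}

Sections $F$ of $E_\nu$ correspond to functions $\tilde F$ on $\D$ by
\begin{equation}\label{triv}
F(g)=J(g,0)^\nu\,\tilde F(g\cdot0).
\end{equation}
On the boundary put $\sigma(g,u)=|J(g,u)|^{2\eta-2\alpha}J(g,u)^\nu$. The
function $\sigma(\cdot,e)$ restricts to a character of $P_\Xi$, so it is trivial
on $M_{\Xi,s}$ and $N_\Xi$. It equals $\tau_\nu^{-1}$ on $M$, and its value at
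$\exp tX_0$ is $e^{(\lambda-\eta)rt}$ by \eqref{su11}. This character is
therefore $\xi^{-1}$, and the formula
$$
f(g)=\sigma(g,e)\,\varphi(ge)
$$
identifies $f\in B(G/P_\Xi,L_{\lambda,\nu})$ with $\varphi\in B(S)$.

\begin{proposition}\label{poisson}
Under these identifications $P_{\lambda,\nu}$ becomes the operator
\begin{equation}\label{kernel}
P\varphi(z)=h(z,z)^\beta\int_S h(z,u)^{-\alpha}h(u,z)^{-\beta}\varphi(u)\,du .
\end{equation}
\end{proposition}

\begin{proof}
By the cocycle identity, \eqref{defP} equals $\int_S\sigma(g,u)\varphi(gu)\,du$.
Put $z=g\cdot0$ and $v=gu$. From \eqref{transf} we get
$h(v,z)=J(g,u)\overline{J(g,0)}$ and $h(z,z)=|J(g,0)|^2$. Since
$\alpha-\nu=\beta$, it follows that
\begin{align*}
\sigma(g,u)\,du&=|J(g,u)|^{-2\alpha}J(g,u)^\nu\,dv\\
&=J(g,0)^\nu h(z,z)^\beta h(z,v)^{-\alpha}h(v,z)^{-\beta}\,dv .\qedhere
\end{align*}
\end{proof}

The kernel in \eqref{kernel} is $K$-invariant and real analytic on $\D\times S$.
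Hence $P:B(S)\to C^\infty(\D)$ is continuous, commutes with $K$ and with the
$K$-isotypic projections, and may be differentiated under the integral sign.

\subsection{The Hua operator at the origin}

\begin{lemma}\label{full}
A smooth section $F$ of $E_\nu$ satisfies \eqref{system} if and only if
\begin{equation}\label{fullsystem}
2p\,\Hu F=\beta(\alpha-\eta)\,F\cdot H_0 .
\end{equation}
Every such section is real analytic.
\end{lemma}

\begin{proof}
Let $R:G\to\fk_c$ be the difference of the two sides of \eqref{fullsystem}. As
$H_0\in\fq_c$, equation \eqref{system} says that $R$ takes its values in
$\fl_c$; assume this. Since $\Hu$ is $K$-invariant, we have
$R(gk)=\tau_\nu(k)^{-1}\Ad(k)^{-1}R(g)$. So $R(g)$ annihilates $ke$ for every
$k\in K$. These vectors span $\fp_+$. By \eqref{inv}, $R(g)$ is then orthogonal
to $[\fp_+,\fp_-]=\fk_c$, whence $R=0$. The converse is clear.

Applying $d\chi$ to \eqref{fullsystem} gives
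$\sum_iE_i\bar E_iF=r\beta(\alpha-\eta)F$. This is an elliptic equation on
$E_\nu$ with analytic coefficients, so $F$ is analytic.
\end{proof}

We introduce the $\fk_c$-valued operator with constant coefficients
$$
\Box=\sum_{i,j}[E_j,\bar E_i]\,\frac{\partial^2}{\partial z_i\,\partial\bar z_j}.
$$

\begin{lemma}\label{origin}
For every smooth section $F$ of $E_\nu$ we have $2p\,\Hu F(1)=\Box\tilde F(0)$.
\end{lemma}

\begin{proof}
Writing $z=k\sum t_je_j$ and using \eqref{su11} and \eqref{triv}, we find
$$
F(\exp(z+\bar z))=\Big(1-\frac\nu2(z|z)\Big)\tilde F(z)+O(|z|^3).
$$
Comparison of the coefficients of $z_i\bar z_j$ gives
$$
\tfrac12(E_i\bar E_j+\bar E_jE_i)F(1)
=\frac{\partial^2\tilde F}{\partial z_i\partial\bar z_j}(0)
-\frac\nu2\delta_{ij}F(1).
$$
By \eqref{dchi}, $\frac12[E_i,\bar E_j]F(1)=\frac\nu2\delta_{ij}F(1)$. Adding the
two identities, we obtain
$E_i\bar E_jF(1)=\partial^2\tilde F/\partial z_i\partial\bar z_j\,(0)$.
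\end{proof}

\section{Necessity of the Hua equations}

\begin{proposition}\label{necessity}
For all $\lambda\in\C$ and $\nu\in\Z$, the range of $P_{\lambda,\nu}$ lies in
$\E_{\lambda,\nu}$.
\end{proposition}

\begin{proof}
Both $P_{\lambda,\nu}$ and $\Hu$ commute with left translations, so it is enough
to check \eqref{fullsystem} at $g=1$ for every Poisson integral. The kernel in
\eqref{kernel} equals $1$ at $z=0$. By \eqref{hexp}, its Taylor term of bidegree
$(1,1)$ is $\alpha\beta(z|u)(u|z)-\beta(z|z)$. The operator $\Box$ sends this
term to
$$
\alpha\beta\,[u,\bar u]-\beta\sum_i[E_i,\bar E_i].
$$
For $u=ke$ we have $[u,\bar u]=\Ad(k)H_0=H_0$. The element $\sum[E_i,\bar E_i]$
is $K$-invariant, hence a multiple of $H_0$, and applying $d\chi$ shows that the
multiple is $n/r=\eta$. The displayed expression is thus
$\beta(\alpha-\eta)H_0$, and Lemma \ref{origin} completes the proof.
\end{proof}

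\section{The $K$-types of the Hua eigensections}

Let $\E=\{\tilde F:F\in\E_{\lambda,\nu}\}$, a closed subspace of $C^\infty(\D)$.
Left translation by $k\in K$ sends $\tilde F$ to
$\tau_\nu(k)\tilde F(k^{-1}\cdot)$. So $\E$ is stable under the action of $K$
fixed in Section 3, and under the corresponding isotypic projections. We denote
by $\E_\bk$ its isotypic component of type $V_\bk$. In this section $\lambda$
and $\nu$ are arbitrary.

\begin{theorem}\label{types}
Every $K$-type of $\E$ is one of the $V_\bk$. If $\tilde F\in\E_\bk$ is not zero,
then the first nonzero homogeneous term of its Taylor series at $0$ belongs to
$W_\bk$, and in particular has degree $|\bk|$.
\end{theorem}

We shall deduce this from a statement about polynomials.

\begin{proposition}\label{flat}
If $Q\in\Pol\otimes\overline\Pol$ and $\Box Q=0$, then
$Q\in\bigoplus_{\bk\in\Lambda}W_\bk$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{types}]
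Let $\tilde F\in\E$ be nonzero and isotypic of some type $\delta$. It is analytic
by Lemma \ref{full}, so its Taylor series has a first nonzero homogeneous term
$Q$, of degree $N$ say. As $K$ acts linearly on $\fp_+$, the polynomial $Q$ is
also isotypic of type $\delta$.

Let $z\mapsto g_z\in G$ be an analytic map with $g_z\cdot0=z$ and $g_0=1$. Then
$2p\,\Hu F(g_z)$ is obtained from $\tilde F$ by a second order differential
operator with analytic coefficients. By Lemma \ref{origin}, these coefficients
agree at $z=0$ with those of $\Box$. The terms of degree $N-2$ in
\eqref{fullsystem} therefore give $\Box Q=0$; for $N<2$ this holds trivially.
Now apply Proposition \ref{flat}. Since the modules $W_\bk\simeq V_\bk$ are
pairwise inequivalent, there is exactly one $\bk$ with $\delta\simeq V_\bk$, and
$Q\in W_\bk$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
Let $(X_a)$ be a basis of $\fk$ with $\langle X_a,X_b\rangle=-\delta_{ab}$, and
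let $\Omega=\sum_aX_a\otimes X_a$ act on $\Pol\otimes\overline\Pol$. Since $\fp_+$
is abelian, $[[z,\bar z],E_j]=[[E_j,\bar z],z]$. Together with \eqref{inv} and
the fact that $X_a$ is skew-Hermitian on $\fp_+$, this gives
$$
\langle[z,\bar z],[E_j,\bar E_i]\rangle
=\langle[E_j,\bar z],[z,\bar E_i]\rangle
=\sum_a(X_az|E_i)\,\overline{(X_az|E_j)} .
$$
Now $X_a$ acts on $\Pol$ by $-\sum_i(X_az|E_i)\,\partial/\partial z_i$, and on
$\overline\Pol$ by the conjugate vector field. Hence
$$
\Omega Q(z)=\langle[z,\bar z],\Box Q(z)\rangle ,
$$
and it suffices to show that $\ker\Omega=\bigoplus W_\bk$.

Let $\rho_\fk$ be half the sum of the positive compact roots. The Casimir
element $C=-\sum X_a^2$ acts on an irreducible module of highest weight $\mu$ by
$C(\mu)=\langle\mu,\mu+2\rho_\fk\rangle$. On a tensor product it acts by
$C\otimes1+1\otimes C-2\Omega$. The operator $\Omega$ preserves each
$\Pol_\bm\otimes\overline{\Pol_\bn}$, and the two factors have highest weights
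$$
\mu=-\sum_jm_j\gamma_j,\qquad\mu'=\sum_jn_{r+1-j}\gamma_j .
$$
On a component of highest weight $\kappa$, the operator $2\Omega$ is therefore
the scalar
\begin{align*}
C(\mu)+C(\mu')-C(\kappa)
&=\big(C(\mu+\mu')-C(\kappa)\big)-2\langle\mu,\mu'\rangle\\
&=\langle\mu+\mu'-\kappa,\ \mu+\mu'+\kappa+2\rho_\fk\rangle
+2|\gamma_1|^2\sum_jm_jn_{r+1-j}.
\end{align*}
Here $\mu+\mu'-\kappa$ is a sum of positive compact roots, and
$\mu+\mu'+\kappa+2\rho_\fk$ is strictly dominant. So the first term is
nonnegative, and it vanishes only for $\kappa=\mu+\mu'$, that is, on the Cartan
component. The second term is also nonnegative. It vanishes exactly when
$m_jn_{r+1-j}=0$ for all $j$, that is, when $(\bm,\bn)=(\bk^+,\bk^-)$ with
$k_j=m_j-n_{r+1-j}$. Thus the components killed by $\Omega$ are precisely the
$W_\bk$.
\end{proof}

\section{Sufficiency of the Hua equations}

\subsection{The first Taylor term of a Poisson integral}

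\begin{proposition}\label{leading}
\emph{(i)} For $Q\in W_\bk$ we have $P(Q|_S)(z)=c_\bk Q(z)+O(|z|^{|\bk|+1})$,
where
\begin{equation}\label{ck}
c_\bk=(\alpha)_{\bk^+}(\beta)_{\bk^-}
\frac{\|Q_\bk\|_S^2}{\|Q_\bk\|_{\mathcal F}^2}.
\end{equation}
If $c_\bk\ne0$, then $P$ maps $V_\bk$ bijectively onto $\E_\bk$. If $c_\bk=0$,
then $PV_\bk=0$.

\emph{(ii)} Condition \eqref{cond} holds if and only if $c_\bk\ne0$ for all
$\bk\in\Lambda$. In that case the family $1/|c_\bk|$ is subexponential.
\end{proposition}

\begin{proof}
(i) By Proposition \ref{necessity}, $PV_\bk\subset\E_\bk$. By Theorem
\ref{types}, the elements of $\E_\bk$ have no Taylor terms of degree less than
$|\bk|$, and taking the term of degree $|\bk|$ is an injective $K$-map
$\E_\bk\to W_\bk$. By Schur's lemma the composite
$$
W_\bk\xrightarrow{\ \sim\ }V_\bk\xrightarrow{\ P\ }\E_\bk\hookrightarrow W_\bk
$$
is a scalar $c_\bk$. This proves everything in (i) except \eqref{ck}.

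The function $h(z,z)^{-\beta}P(Q_\bk|_S)(z)$ has the same term of degree $|\bk|$
as $P(Q_\bk|_S)$. So its Fischer product with $Q_\bk$ is
$c_\bk\|Q_\bk\|^2_{\mathcal F}$. On the other hand, Theorem \ref{FK} gives
$$
\big(h(\cdot,u)^{-\alpha}h(u,\cdot)^{-\beta},\,Q_\bk\big)_{\mathcal F}
=(\alpha)_{\bk^+}(\beta)_{\bk^-}\overline{Q_\bk(u)} .
$$
Multiplying by $Q_\bk(u)$ and integrating over $S$, we obtain \eqref{ck}.

(ii) By \eqref{ck}, all the $c_\bk$ are nonzero if and only if neither $\alpha$
nor $\beta$ has the form $\frac m2(r-1-j)-l$ with integers $0\le j\le r-1$ and
$l\ge0$. Since $\alpha-\beta\in\Z$, it is enough to test
$\frac12(\lambda+\eta-|\nu|)$. As $m(r-1)=2\eta-2$, this is condition
\eqref{cond}.

Assume \eqref{cond}. The minors are bounded by $1$ on $S$, so Theorem \ref{FK}
gives
$$
\|Q_\bk\|^2_{\mathcal F}
=\|\Delta_{\bk^+}\|^2_{\mathcal F}\,\|\Delta^*_{\bk^-}\|^2_{\mathcal F}
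\le(\eta)_{\bk^+}(\eta)_{\bk^-}.
$$
Hence
$$
\frac1{|c_\bk|}\le\frac{(\eta)_{\bk^+}}{|(\alpha)_{\bk^+}|}\cdot
\frac{(\eta)_{\bk^-}}{|(\beta)_{\bk^-}|}\cdot\frac1{\|Q_\bk\|_S^2}.
$$
The first two factors are subexponential, because the quotient of
$\eta-\frac m2(j-1)+l$ by $s-\frac m2(j-1)+l$ tends to $1$ as $l\to\infty$, for
$s=\alpha,\beta$. For the third, let $\varepsilon>0$, and let $U$ be a
neighbourhood of $e$ in $S$ on which all $|\Delta_j|^2$ and $|\Delta^*_j|^2$
exceed $\exp(-\varepsilon)$. As $Q_\bk$ is a product of at most $|\bk|$ minors or
conjugate minors, $\|Q_\bk\|_S^2\ge\exp(-\varepsilon|\bk|)\int_Udu$.
\end{proof}

\subsection{A lower bound along the radii}

For $0\le t<1$, the map $\varphi\mapsto P\varphi(t\,\cdot)|_S$ commutes with $K$.
Since $L^2(S)$ is multiplicity free, there are scalars $\Phi_\bk(t)$ such that
\begin{equation}\label{radial}
P\varphi(tu)=\Phi_\bk(t)\varphi(u)\qquad(\varphi\in V_\bk,\ u\in S).
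\end{equation}

\begin{proposition}\label{lower}
Assume \eqref{cond}, and let $I=[s,s']$ with $0<s<s'<1$. Then
$\max_I|\Phi_\bk|>0$, and the family $s^{|\bk|}/\max_I|\Phi_\bk|$ is
subexponential.
\end{proposition}

\begin{proof}
Take $\varphi=Q_\bk|_S$ in \eqref{radial} and evaluate at $e$. Since
$h(u,te)=h(tu,e)$ for real $t$, we get
$$
\Phi_\bk(t)=(1-t^2)^{r\beta}\int_Sh(te,u)^{-\alpha}h(tu,e)^{-\beta}Q_\bk(u)\,du .
$$
The right side is holomorphic in the disc $|t|<1$. As $|Q_\bk|\le1$ on $S$, it is
bounded on each circle $|t|=R<1$ by a constant $A_R$ independent of $\bk$. By
Proposition \ref{leading}, $\psi_\bk(t)=t^{-|\bk|}\Phi_\bk(t)$ is holomorphic in
the disc, and $\psi_\bk(0)=c_\bk\neq0$.

Fix $R_0\in(s',1)$ and put $M_\bk=\max_{|t|=R_0}|\psi_\bk|$. The maximum
principle gives $M_\bk\le A_RR^{-|\bk|}$ for every $R\in[R_0,1)$. So $M_\bk$ is
subexponential.

Let $\omega$ be the harmonic function on the slit disc $\{|t|<R_0\}\setminus I$
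with boundary values $1$ on $I$ and $0$ on the circle. The number
$\theta=\omega(0)$ lies in $(0,1)$ and does not depend on $\bk$. The subharmonic
function $\log|\psi_\bk|$ is at most
$\omega\log\max_I|\psi_\bk|+(1-\omega)\log M_\bk$ on the boundary of the slit
disc, hence also at $0$. This is the two-constants inequality
\cite[\S4.3]{Ra}:
$$
|c_\bk|\le\big(\max_I|\psi_\bk|\big)^\theta M_\bk^{1-\theta}.
$$
Consequently
$$
\frac{s^{|\bk|}}{\max_I|\Phi_\bk|}\le\frac1{\max_I|\psi_\bk|}
\le|c_\bk|^{-1/\theta}M_\bk^{(1-\theta)/\theta},
$$
and the right side is subexponential by Proposition \ref{leading}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

If \eqref{cond} fails, then $P$ kills some $V_\bk$ by Proposition \ref{leading},
so it is not injective.

Assume \eqref{cond}. We know that $P_{\lambda,\nu}$ is a $G$-map into
$\E_{\lambda,\nu}$, and that $P:V_\bk\to\E_\bk$ is bijective for every $\bk$. If
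$P\varphi=0$, then $P\varphi_\bk=0$ for each component $\varphi_\bk$ of $\varphi$.
So all the components vanish, and $\varphi=0$.

Now let $\tilde F\in\E$. By Theorem \ref{types}, its only isotypic components are
the $\tilde F_\bk\in\E_\bk$. Write $\tilde F_\bk=P\varphi_\bk$ with
$\varphi_\bk\in V_\bk$. By \eqref{radial}, the orthogonal projection of
$u\mapsto\tilde F(tu)$ on $V_\bk$ is $\Phi_\bk(t)\varphi_\bk$. Hence, for
$I=[s,s']$ with $0<s<s'<1$,
$$
\|\varphi_\bk\|_S\,\max_I|\Phi_\bk|\ \le\ \max_{t\in I,\,u\in S}|\tilde F(tu)|
\ <\ \infty .
$$
By Proposition \ref{lower}, $s^{|\bk|}\|\varphi_\bk\|_S$ is subexponential. As $s$
can be taken arbitrarily close to $1$, the family $\|\varphi_\bk\|_S$ is itself
subexponential. By Theorem \ref{hyper}, the $\varphi_\bk$ are the components of a
hyperfunction $\varphi\in B(S)$. The continuous functions $P\varphi$ and
$\tilde F$ have the same isotypic components, so $P\varphi=\tilde F$. This proves
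Theorem \ref{main}. \qed

\end{document}
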